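\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title{Accelerated Consensus via Min-Sum Splitting without Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Min-Sum Splitting solves the network averaging problem at an accelerated asymptotic rate $\rho_K$, provided that it is tuned with the spectral gap of the network. We remove this requirement. We run the protocol with fixed universal parameters and let each node compute its estimate from its own past beliefs. For every $c<c_*=0.5808\ldots$, the relative error after $t$ rounds is at most $C(c)\rho_K^{ct}$, on every graph and at every time. The same estimates are within a constant factor of the best stable polynomial filter of degree $t/3$ for the given graph and data, and they are exact after finitely many rounds. The exponent $c_*$ is sharp: no anonymous protocol with linear messages exceeds it without information on the graph. If the output is linear too, no positive exponent is possible.
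\end{abstract}

\section{Introduction}

In the network averaging problem, each node of a graph holds a real number, and all nodes must learn the average by exchanging messages with their neighbors. The basic method iterates a symmetric matrix $W$ supported on the graph. If $\rho_W$ is the second largest eigenvalue of $W$ in magnitude, it needs order $(1-\rho_W)^{-1}\log(1/\varepsilon)$ rounds to reach accuracy $\varepsilon$. Accelerated methods replace the inverse spectral gap by its square root.

Rebeschini and Tatikonda \cite{RT17} obtained this acceleration from Min-Sum Splitting \cite{RuT13}, a reparametrization of the Min-Sum algorithm. With a splitting parameter computed from $\rho_W$, they proved the asymptotic rate
\begin{equation}\label{eq:rhoK}
\rho_K:=\frac{\rho_W}{1+\sqrt{1-\rho_W^2}}.
\end{equation}
This gives an asymptotic convergence time $O(D\log(D/\varepsilon))$ on cycles and tori of diameter $D$, improving on consensus propagation \cite{MR06}. As they stress, the tuning uses global information about the graph.

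The other accelerated methods have the same requirement. Chebyshev iteration \cite{GV61,SBBLM17} has the non-asymptotic error bound $2\rho_K^t$ and shift registers \cite{LACM13} have the rate $\rho_K$, both given $\rho_W$. Olshevsky's linear-time protocol \cite{Ols14} needs the number of nodes up to a constant factor. The Jacobi iterations of Berthier, Bach and Gaillard \cite{BBG20} use the spectral dimension instead of the gap, but lose the accelerated exponential rate unless the gap is supplied too. Recent work in decentralized optimization still takes a spectral bound as an input \cite{KAK26,DNY26}. Conjugate gradients need no such bound, but use global inner products. Extrapolation methods \cite{KF07,SH07,YSSBG13} find the exact average from the history of one node, in general after a number of rounds proportional to the size of the network; we know of no gap-dependent guarantee for them at earlier times. Finally, with identifiers or randomness one can elect a leader and aggregate along a spanning tree (see the discussion in \cite{Ols14}). Here, as in \cite{RT17}, we study deterministic protocols among anonymous nodes.

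In this paper we show that Min-Sum Splitting is accelerated with no global information, and we determine exactly what the missing information costs in the exponent. The messages are those of \cite{RT17}, with the splitting parameter fixed at $2$. Only the output changes. Each node looks for a filter that makes its own history as nearly constant as possible, and reports that constant.

The main contributions are:
\begin{enumerate}
\item A non-asymptotic convergence time $O((1-\rho_W)^{-1/2}\log(1/\varepsilon))$ on every graph, with no knowledge of $\rho_W$, of $\varepsilon$, or of the number of nodes. On cycles and tori this is $O(D\log(1/\varepsilon))$.
\item An oracle inequality. One protocol competes with all stable polynomial filters, including the tuned algorithm of \cite{RT17} and the Chebyshev and Jacobi iterations for all values of their parameters.
\item The sharp price of adaptation. The bound $C\rho_K^{ct}$ can be attained for $c<c_*$ and cannot be attained with linear messages for $c>c_*$, where $c_*$ is the fixed point of an elliptic integral.
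\item A proof that a nonlinear output is necessary. No schedule of parameters or restarts fixed in advance attains the time in item 1.
\end{enumerate}

Several ideas come from other areas. Fitting a filter to a signal, and comparing it with an oracle filter by composing the two, is the method of Juditsky and Nemirovski \cite{JN09} for denoising; see also \cite{OHJN16}. Ruth and Bindel \cite{RB24} fit least-squares filters to compute ergodic averages. Sahai, Speranzon and Banaszuk \cite{SSB12} run a wave equation on a graph and analyze the local time series in order to find clusters. That adaptation is governed by pairs of hypotheses is familiar in statistics \cite{Lep90,CL05}. Our polynomial estimates use standard tools of potential theory \cite{ST97}, and item 4 rests on the logarithmic-integral obstruction known for fast decreasing polynomials \cite{IT90}.

Section \ref{sec:problem} describes the problem and the tuned algorithms. Section \ref{sec:minsum} specializes Min-Sum Splitting, and Section \ref{sec:output} defines the output rule. Section \ref{sec:rates} states the convergence result, Theorem \ref{thm:main}, and Section \ref{sec:lower} states the lower bounds. All proofs are in the appendix.

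\section{The consensus problem and accelerated algorithms}\label{sec:problem}

Let $G=(V,E)$ be a graph with $n$ nodes, let $b\in\R^V$, and let $\phi_v(z):=\frac12z^2-b_vz$. The problem is to minimize $\sum_v\phi_v(x_v)$ subject to $x_v=x_w$ for $\{v,w\}\in E$. On a connected graph the solution is $\bar b\1$, where $\bar b:=\frac1n\sum_vb_v$. We write $\|\cdot\|$ for the Euclidean norm.

Throughout, $W\in\R^{V\times V}$ is symmetric, has eigenvalues in $[-1,1]$, satisfies $W\1=\1$, and has $W_{vw}=0$ for distinct non-adjacent $v,w$. Node $v$ knows only its own row of $W$. Let $\rho_W$ be the spectral radius of $W-\1\1^T/n$. Such a matrix can be built from local information. An example is the lazy Metropolis matrix, with $W_{vw}=1/(2\max\{d_v,d_w\})$ on edges, where $d_v$ is the degree of $v$.

For $\rho\in(0,1)$ define $h(\rho)>0$ by $\cosh h(\rho)=1/\rho$. Then
\[
\rho_K=e^{-h(\rho_W)},\qquad h(\rho)\ge\sqrt{2(1-\rho)}.
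\]
Let $T_s$ and $U_s$ be the Chebyshev polynomials of the first and second kind. A polynomial filter outputs $q(W)b$, where $q(1)=1$. We call it \emph{stable} if it belongs, for some $k$, to
\[
\cQ_k:=\Big\{q:\ \deg q\le k,\ q(1)=1,\ \max_{[-1,1]}|q|\le1\Big\}.
\]
Stable filters never amplify the error, whatever $W$ is. The basic iteration $q(x)=x^k$ is stable, and so are the Jacobi filters of \cite{BBG20}. The Chebyshev filter $T_k(x/\rho)/T_k(1/\rho)$ is stable, and is bounded by $2e^{-kh(\rho)}$ on $[-\rho,\rho]$. With $\rho=\rho_W$ it gives the benchmark $2\rho_K^k$ for the relative error.

\section{Min-Sum Splitting for consensus}\label{sec:minsum}

Min-Sum Splitting has a scalar parameter $\delta$ and a symmetric matrix parameter $\Gamma$. As in \cite{RT17}, we take $\delta=1$, $\Gamma=\gamma W$, and zero initial messages. For the consensus problem the messages $\hat\mu^s_{wv}$ and the beliefs $\mu^s_v$ then obey
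\[
\hat\mu^s_{wv}=\mu^{s-1}_w-\hat\mu^{s-1}_{vw},\qquad
\mu^s_v=\phi_v+\gamma\sum_wW_{wv}\,\hat\mu^s_{wv}.
\]
A nonzero diagonal entry of $W$ is treated as a loop, whose message the node keeps for itself. All these functions are quadratic. Write $\hat\mu^s_{wv}(z)=\frac12\hat R^s_{wv}z^2-\hat r^s_{wv}z$ and $\mu^s_v(z)=\frac12R^s_vz^2-r^s_vz$. The usual output is the minimizer $r^t_v/R^t_v$ of the last belief. The tuning in \cite{RT17} is $\gamma=2/(1+\sqrt{1-\rho_W^2})$.

We set $\gamma=2$ on every graph. The quadratic coefficients do not depend on $b$ and will not be needed, so one number crosses each directed edge in each round.

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{$r^0=b$; $\hat r^0=0$; time $t\ge1$.}
\For{$s\in\{1,\dots,t\}$}{
$\hat r^s_{wv}=r^{s-1}_w-\hat r^{s-1}_{vw}$ for all $(w,v)$ with $W_{wv}\neq0$;\\
$r^s_v=b_v+2\sum_wW_{wv}\,\hat r^s_{wv}$ for all $v\in V$;
}
\KwOut{the history $(r^0_v,\dots,r^t_v)$ at each node $v$.}
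\caption{Min-Sum Splitting with $\delta=1$ and $\Gamma=2W$}\label{alg:messages}
\end{algorithm}

\begin{proposition}\label{prop:moments}
For every $\gamma$ we have $r^1=b+\gamma Wb$, and $r^s=\gamma Wr^{s-1}+(1-\gamma)r^{s-2}$ for $s\ge2$. For $\gamma=2$ we have $r^s-r^{s-1}=2T_s(W)b$ for all $s\ge1$.
\end{proposition}

The recursion is the auxiliary process of \cite{RT17}. For $1<\gamma\le2$ it shows that $r^s$ is a positive combination of $U_s(W/\rho)b$ and $U_{s-1}(W/\rho)b$, with $\rho=2\sqrt{\gamma-1}/\gamma\le1$. Hence the usual output, tuned or not, is a stable filter.

For $\gamma=2$ the recursion is an undamped wave equation, and the error of the usual output decays only like $1/t$. However, node $v$ can now evaluate from its history the linear functional
\[
\ell_v(p):=(p(W)b)_v,\qquad \deg p\le t,
\]
because $\ell_v(T_0)=b_v$ and $\ell_v(T_s)=(r_v^s-r_v^{s-1})/2$.

\section{Adaptive output rule}\label{sec:output}

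Fix $t$, and put $k:=\lfloor t/3\rfloor$ and $m:=t-k$. A node tests hypotheses $H$ about the instance. Each hypothesis assigns a score $S_{v,H}(z)\ge0$ to a candidate value $z$ of the average.

The first kind of hypothesis is a filter $q\in\cQ_k$. If $q(W)b$ is close to $z\1$, it remains close under the wave equation. We therefore set
\begin{equation}\label{eq:score1}
S_{v,q}(z)^2:=\frac1{2m+1}\sum_{s=-m}^m\big(\ell_v(qT_{|s|})-z\big)^2.
\end{equation}
The second kind is a number $\rho\in(0,1)$, which asserts that $\rho_W\le\rho$. If so, the vectors $T_s(W/\rho)(b-\bar b\1)$ stay bounded. Given a target exponent $c>0$, we set
\begin{equation}\label{eq:score2}
S_{v,\rho}(z)^2:=\frac{e^{-2cth(\rho)}}{2t+1}\sum_{s=-t}^t\Big(\ell_v\big(T_{|s|}(\cdot/\rho)\big)-zT_{|s|}(1/\rho)\Big)^2.
\end{equation}
The \emph{basic rule} uses the set of hypotheses $\cH=\cQ_k$. The \emph{refined rule with exponent $c$} uses $\cH=\cQ_k\cup(0,1)$. The number $c$ does not depend on the graph.

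\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{the history $(r^0_v,\dots,r^t_v)$ from Algorithm \ref{alg:messages}.}
Minimize $S_{v,H}(z)$ over $H\in\cH$ and $z\in\R$;\\
\KwOut{$x^t_v:=$ the value of $z$ at a minimizer or, if there is none, a limit point of $z$ along a minimizing sequence.}
\caption{Adaptive output at node $v$}\label{alg:output}
\end{algorithm}

Algorithm \ref{alg:output} involves no communication. The basic rule is a convex least-squares problem in $(q,z)$. The refined rule adds a one-dimensional search over $\rho$, with the best $z$ for each $\rho$ given in closed form.

The admissible exponents are determined by the function
\begin{equation}\label{eq:cstar}
\cI(\kappa):=\int_\kappa^1\sqrt{\frac{\xi^2-\kappa^2}{1-\xi^2}}\,d\xi,\qquad 0\le\kappa\le1.
\end{equation}
It decreases continuously from $1$ to $0$, so it has a unique fixed point $c_*=\cI(c_*)$. Numerically, $c_*=0.5808\ldots$. Since $\xi^2-\kappa^2\le\xi^2(1-\kappa^2)$, we have $\cI(\kappa)\le1-\kappa^2$, and so $c_*<2/3$.

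The next result says that two hypotheses with small scores must nearly agree on the average, whether or not either of them is true.

\begin{proposition}\label{prop:agree}
There is a constant $\Lambda$ such that, for every $t\ge1$, every linear functional $\ell_v$, all $H,H'\in\cH$ and all $z,z'\in\R$,
\begin{equation}\label{eq:agree}
|z-z'|\le\Lambda\big(S_{v,H}(z)+S_{v,H'}(z')\big).
\end{equation}
For the basic rule $\Lambda=\sqrt2$. For the refined rule with $0<c<c_*$, the constant depends only on $c$. Consequently Algorithm \ref{alg:output} has an output, and $|x^t_v-\bar b|\le2\Lambda S_{v,H}(\bar b)$ for every $H\in\cH$.
\end{proposition}

\section{Accelerated convergence rates without tuning}\label{sec:rates}

\begin{theorem}\label{thm:main}
Let $x^t$ be the output of Algorithms \ref{alg:messages} and \ref{alg:output}. The following hold for every $W$ as in Section \ref{sec:problem}, every $b\in\R^V$ and every $t\ge1$. Wherever $\rho_K$ appears, assume $0<\rho_W<1$.
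\begin{enumerate}
\item[(a)] The basic rule satisfies
\begin{equation}\label{eq:oracle}
\|x^t-\bar b\1\|\le2\sqrt2\min_{q\in\cQ_{\lfloor t/3\rfloor}}\|q(W)b-\bar b\1\|.
\end{equation}
In particular, $\|x^t-\bar b\1\|\le4\sqrt2\,\rho_K^{\lfloor t/3\rfloor}\|b-\bar b\1\|$.
\item[(b)] For every $0<c<c_*$ there is a constant $C$, depending only on $c$, such that the refined rule satisfies \eqref{eq:oracle} with $C$ in place of $2\sqrt2$, and also
\begin{equation}\label{eq:rate}
\|x^t-\bar b\1\|\le C\rho_K^{ct}\,\|b-\bar b\1\|.
\end{equation}
\item[(c)] If $\rho_W<1$, both rules give $x^t=\bar b\1$ as soon as $t\ge3\sum_\lambda\lceil\pi/(2\arccos\lambda)\rceil$. The sum is over the distinct eigenvalues $\lambda\neq1$ of $W$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} improves the main theorem of \cite{RT17} in three respects. The nodes need no global information. The bound holds at every time, with a prefactor independent of the graph. On each fixed graph, the asymptotic rate is $0$ instead of $\rho_K$. In the worst case over graphs, a tuned method remains faster by the constant factor $1/c_*\approx1.72$. Section \ref{sec:lower} shows that this loss is unavoidable.

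By part (a), the relative error is at most $\varepsilon$ whenever
\[
t\ge3\left\lceil\frac{\log(4\sqrt2/\varepsilon)}{\sqrt{2(1-\rho_W)}}\right\rceil .
\]
Take the lazy Metropolis matrix. On cycles and on tori of fixed dimension, $1-\rho_W$ is of order $D^{-2}$, and the time is $O(D\log(1/\varepsilon))$. On every connected graph, $1-\rho_W\ge1/(71n^2)$ by \cite{Ols14}. The time is then $O(n\log(1/\varepsilon))$, as in \cite{Ols14}, but the nodes need no bound on $n$.

Inequality \eqref{eq:oracle} also applies when the gap is a poor guide. Every $\ell_2$ guarantee for the Jacobi iterations of \cite{BBG20} carries over, with three times as many rounds and without knowledge of the dimension.

\begin{remark}\label{rem:noise}
The basic rule is insensitive to errors in its input. Suppose that each number $\ell_v(T_s)$ is known only to within $\epsilon$. The sequence $(\ell_v(qT_{|s|}))_s$ is the convolution of $(\ell_v(T_{|s|}))_s$ with a kernel whose Fourier transform is $q(\cos\theta)$. This convolution is an $\ell_2$ contraction, so each score changes by at most $\epsilon\sqrt{(2t+1)/(2m+1)}\le\epsilon\sqrt{3/2}$. The bound on $|x^t_v-\bar b|$ in Proposition \ref{prop:agree} therefore grows by at most $2\sqrt3\,\epsilon$, uniformly in $t$.
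\end{remark}

\section{Lower bounds}\label{sec:lower}

One would like to have \eqref{eq:rate} with $c=1$, as for Chebyshev iteration. We show that this is impossible, already on simple $d$-regular graphs with $W=A/d$, where $A$ is the adjacency matrix. We allow the nodes to know $n$ and $d$.

Consider a deterministic protocol in which all nodes run the same program and treat their neighbors alike, and in which messages are linear in the data with data-independent coefficients. By induction, the message from $w$ to $v$ in round $s$ has the form $(p(W)b)_w+(p'(W)b)_v$, with polynomials $p,p'$ of degree less than $s$. Accordingly, we say that a protocol has \emph{linear messages} if $x^t_v$ is an arbitrary function of $n$, $d$, $t$, the sequence $((W^sb)_v)_{s\le t}$, and the multiset of the sequences $((W^sb)_w)_{s\le t-1}$ over the neighbors $w$ of $v$. This covers Min-Sum Splitting with any predetermined, possibly time-varying, $\delta$ and $\gamma$, followed by any output rule.

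\begin{theorem}\label{thm:lower}
Let $c>c_*$. There is a degree $d$ with the following property. For no protocol with linear messages and no constant $C$ does \eqref{eq:rate} hold for all $t$, all $b$, and all $d$-regular graphs with $\rho_W<1$.
\end{theorem}

We say that a protocol has \emph{linear output} if $x^t=p(W)b$ for a polynomial $p$ of degree at most $t$ that depends only on $n$, $d$ and $t$. Momentum methods with predetermined coefficients and restart times are of this kind.

\begin{theorem}\label{thm:linear}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous. Suppose that a protocol with linear output satisfies
\[
\|x^t-\bar b\1\|\le Ce^{-\psi(t\sqrt{1-\rho_W})}\,\|b-\bar b\1\|
\]
for all $t$, all $b$, and all regular graphs with $\rho_W<1$. Then $\int_1^\infty\psi(a)a^{-2}\,da<\infty$. In particular, \eqref{eq:rate} fails for every $c>0$.
\end{theorem}

The three theorems fit together as follows. A linear output needs one polynomial that is small on all the intervals $[-\rho,\rho]$ at once, each at its own level. A nonlinear output needs only one polynomial for each pair of intervals. The constant $c_*$ is the value of this two-interval problem.

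\section{Conclusions}

The acceleration of Min-Sum Splitting does not require global information. The beliefs of the untuned protocol let each node estimate the average as well as any stable filter, up to constant factors in error and time. Among protocols with linear messages, the worst-case cost of not knowing the spectral gap is a factor $1/c_*$ in the exponent.

Our rule stores $t+1$ numbers per node and solves a local optimization problem, whereas the tuned algorithm needs constant memory per edge. We do not know whether constant memory suffices without tuning. We have also not settled the endpoint $c=c_*$, or whether nonlinear messages can beat $c_*$.

\begin{thebibliography}{99}\small
\bibitem{BBG20} R.~Berthier, F.~Bach, and P.~Gaillard. Accelerated gossip in networks of given dimension using Jacobi polynomial iterations. \emph{SIAM J. Math. Data Sci.}, 2(1):24--47, 2020.
\bibitem{Bor20} C.~Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53, 2020.
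\bibitem{CL05} T.~T. Cai and M.~G. Low. On adaptive estimation of linear functionals. \emph{Ann. Statist.}, 33, 2005.
\bibitem{DNY26} D.~Dvinskikh, A.~Novitskii, D.~Yarmoshik, A.~Rogozin, V.~Matyukhin, and A.~Gasnikov. Accelerated consensus and decentralized optimization over slowly varying networks. arXiv:2609.33824, 2026.
\bibitem{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.
\bibitem{GV61} G.~H. Golub and R.~S. Varga. Chebyshev semi-iterative methods, successive overrelaxation iterative methods, and second order Richardson iterative methods. \emph{Numer. Math.}, 3:147--156, 1961.
\bibitem{IT90} K.~G. Ivanov and V.~Totik. Fast decreasing polynomials. \emph{Constr. Approx.}, 6, 1990.
\bibitem{JN09} A.~Juditsky and A.~Nemirovski. Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities. arXiv:0809.0814, 2008.
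\bibitem{KAK26} N.~Kluger, A.~Attia, and T.~Koren. Near-optimal decentralized stochastic convex optimization over networks. arXiv:2606.04757, 2026.
\bibitem{KF07} E.~Kokiopoulou and P.~Frossard. Accelerating distributed consensus using extrapolation. \emph{IEEE Signal Process. Lett.}, 14, 2007.
\bibitem{Lep90} O.~V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35, 1990.
\bibitem{LACM13} J.~Liu, B.~D.~O. Anderson, M.~Cao, and A.~S. Morse. Analysis of accelerated gossip algorithms. \emph{Automatica}, 49(4):873--883, 2013.
\bibitem{MR06} C.~C. Moallemi and B.~Van Roy. Consensus propagation. \emph{IEEE Trans. Inform. Theory}, 52(11):4753--4766, 2006.
\bibitem{Ols14} A.~Olshevsky. Linear time average consensus on fixed graphs and implications for decentralized optimization and multi-agent control. arXiv:1411.4186, 2014.
\bibitem{OHJN16} D.~Ostrovsky, Z.~Harchaoui, A.~Juditsky, and A.~Nemirovski. Structure-blind signal recovery. arXiv:1607.05712, 2016.
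\bibitem{RT17} P.~Rebeschini and S.~Tatikonda. Accelerated consensus via Min-Sum Splitting. arXiv:1706.03807, 2017.
\bibitem{RuT13} N.~Ruozzi and S.~Tatikonda. Message-passing algorithms: Reparameterizations and splittings. \emph{IEEE Trans. Inform. Theory}, 59(9):5860--5881, 2013.
\bibitem{RB24} M.~Ruth and D.~Bindel. Finding Birkhoff averages via adaptive filtering. arXiv:2403.19003, 2024.
\bibitem{ST97} E.~B. Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem{SSB12} T.~Sahai, A.~Speranzon, and A.~Banaszuk. Hearing the clusters in a graph: A distributed algorithm. arXiv:0911.4729, 2009.
\bibitem{SBBLM17} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e. Optimal algorithms for smooth and strongly convex distributed optimization in networks. In \emph{ICML}, pages 3027--3036, 2017.
\bibitem{SH07} S.~Sundaram and C.~N. Hadjicostis. Finite-time distributed consensus in graphs with time-invariant topologies. In \emph{American Control Conference}, 2007.
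\bibitem{YSSBG13} Y.~Yuan, G.-B. Stan, L.~Shi, M.~Barahona, and J.~Gon\c{c}alves. Decentralised minimum-time consensus. \emph{Automatica}, 49, 2013.
\end{thebibliography}

\appendix
\section{Proofs}

We first prove Proposition \ref{prop:moments}, then two lemmas on polynomials, and then Proposition \ref{prop:agree} and Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:linear}.

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We have $\hat r^1_{wv}=b_w$, which gives $r^1$. For $s\ge2$, two message updates give $\hat r^s_{wv}=r^{s-1}_w-r^{s-2}_v+\hat r^{s-2}_{wv}$. Multiply by $\gamma W_{wv}$ and sum over $w$ to obtain
\[
r^s_v-b_v=\gamma(Wr^{s-1})_v-\gamma r^{s-2}_v+(r^{s-2}_v-b_v).
\]
This is the recursion. For $\gamma=2$ it also holds at $s=1$ if we set $r^{-1}:=-b$. The vectors $(r^s-r^{s-1})/2$ then satisfy the Chebyshev recursion, with values $b$ and $Wb$ at $s=0$ and $s=1$.
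\end{proof}

\subsection*{A potential with two levels}

Fix $\tilde h>0$, and put $\tilde\rho:=1/\cosh\tilde h$, $\beta:=1-\tilde\rho^2=\tanh^2\tilde h$, and $\alpha:=c_*^2\beta$. Define
\[
d\nu(u):=\frac1\pi\sqrt{\frac{|u-\alpha|}{u\,|u-\beta|\,(1-u)}}\,du\quad\text{on }[0,\alpha]\cup[\beta,1],
\qquad
\Phi(y):=\frac12\int\log\Big|1-\frac{1-y^2}{u}\Big|\,d\nu(u).
\]
Let $\Sigma:=\{y\in[-1,1]:1-y^2\in[0,\alpha]\cup[\beta,1]\}$.

\begin{lemma}\label{lem:potential}
\begin{enumerate}
\item[(i)] $\nu$ is a probability measure. The function $\Phi$ is continuous on $\mathbb C$ and harmonic off $\Sigma$, and $\Phi(y)-\log|y|$ is bounded near infinity.
\item[(ii)] $\Phi\le0$ on $[-1,1]$, and $\Phi(y)=0$ when $1-y^2\in[0,\alpha]$. On $[-\tilde\rho,\tilde\rho]$, $\Phi$ equals a constant $-B$ with $c_*\tilde h\le B\le c_*\sinh\tilde h$.
\item[(iii)] For $a\ge0$, we have $c_*a\le\Phi(\cosh a)\le a\sqrt{(\sinh^2a+\alpha)/(\sinh^2a+\beta)}$.
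\item[(iv)] If $\nu(J)=1/N$, $w\in[0,1)$ and $a\ge0$, then
\[
N\int_J\log\Big(1+\frac a{|u-w|}\Big)d\nu(u)\le2+\log\Big(1+\frac{9N^2a}{1-w}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider $g(w):=(w-\alpha)^{1/2}w^{-1/2}(w-\beta)^{-1/2}(w-1)^{-1/2}$, with principal branches. It is analytic off $[0,\alpha]\cup[\beta,1]$ and behaves like $1/w$ at infinity. Its boundary value from above on the two intervals is $-i\pi$ times the density of $\nu$. It is negative on $(-\infty,0)$ and on $(\alpha,\beta)$. By Stieltjes inversion, $g(w)=\int d\nu(u)/(w-u)$, and $\nu$ has mass one. The density has at worst inverse square root singularities, so its logarithmic potential is continuous. The other claims in (i) follow from the definition of $\Phi$.

(ii) As a function of real $w=1-y^2$, $\Phi$ vanishes at $w=0$ and has derivative $\frac12\operatorname{Re}g(w)$. So it is zero on $[0,\alpha]$, decreasing on $[\alpha,\beta]$, and constant on $[\beta,1]$. Substituting $w=\beta\xi^2$ in $B=\frac12\int_\alpha^\beta|g(w)|\,dw$ gives
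\[
B=\int_0^1f_1(\xi)f_2(\xi)\,\frac{\xi\,d\xi}{\sqrt{1-\xi^2}},\qquad
f_1(\xi):=\sqrt{\big(1-c_*^2/\xi^2\big)_+},\quad
f_2(\xi):=\sqrt{\frac{\beta}{1-\beta\xi^2}}.
\]
The measure $\xi(1-\xi^2)^{-1/2}d\xi$ is a probability measure on $[0,1]$. Under it, $f_1$ has mean $\cI(c_*)=c_*$, and $f_2$ has mean $\operatorname{artanh}\sqrt\beta=\tilde h$. Both functions are nondecreasing, so Chebyshev's association inequality gives $B\ge c_*\tilde h$. Since $f_2\le\sinh\tilde h$, we also get $B\le c_*\sinh\tilde h$.

(iii) At $w=-\sinh^2a$, the chain rule gives
\[
\frac{d}{da}\Phi(\cosh a)=\sqrt{\frac{\sinh^2a+\alpha}{\sinh^2a+\beta}}.
\]
This is increasing in $a$ and equals $c_*$ at $a=0$.

(iv) We claim that $\nu\{u:|u-w|\le\epsilon\}\le3\sqrt{\epsilon/(1-w)}$ for all $\epsilon>0$. This is trivial if $\epsilon\ge(1-w)/2$. Otherwise $1-u\ge(1-w)/2$ on the set in question. The density of $\nu$ is at most $\pi^{-1}(u(1-u))^{-1/2}$ on $[0,\alpha]$, and at most $\pi^{-1}((u-\beta)(1-u))^{-1/2}$ on $[\beta,1]$. Each interval therefore contributes at most $\pi^{-1}\sqrt{2/(1-w)}\cdot2\sqrt{2\epsilon}$. As $8/\pi<3$, the claim follows.

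Thus, under the probability measure $N\nu|_J$, the variable $|u-w|$ stochastically dominates $\epsilon_0X^2$, where $\epsilon_0:=(1-w)/(9N^2)$ and $X$ is uniform on $[0,1]$. Finally,
\[
\mathbb E\log\big(1+a/(\epsilon_0X^2)\big)\le\log(1+a/\epsilon_0)+\mathbb E\log X^{-2}=\log(1+a/\epsilon_0)+2.\qedhere
\]
\end{proof}

For $0<\rho\le1$ and a polynomial $p$, let $\|p\|_\rho^2:=\frac1\pi\int_0^\pi p(\rho\cos\theta)^2d\theta$. From $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ we get, for $a\ge0$,
\begin{equation}\label{eq:decay}
|p(x)|\le\frac1{1+a\sqrt{1-(x/\rho)^2}}\ \text{ on }[-\rho,\rho]
\quad\Longrightarrow\quad\|p\|_\rho^2\le\frac1{1+a}.
\end{equation}
We will also use $E_j:=U_{j-1}/j$, a polynomial of degree $j-1$. Since $E_j(\cos\theta)=\sin(j\theta)/(j\sin\theta)$, it satisfies
\begin{equation}\label{eq:E}
E_j(1)=1,\qquad E_j\ge1\text{ on }[1,\infty),\qquad|E_j(y)|\le\frac2{1+j\sqrt{1-y^2}}\text{ on }[-1,1].
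\end{equation}

\begin{lemma}\label{lem:pair}
Let $0<c<c_*$. There is a constant $C$, depending only on $c$, such that for all $t\ge1$ and all $\rho_1,\rho_2\in(0,1)$ some polynomial $p$ of degree at most $t$ satisfies
\[
p(1)=1,\qquad\sqrt{2t+1}\,\|p\|_{\rho_i}\le Ce^{-cth(\rho_i)},\quad i=1,2.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $c$. We may assume $\rho_2<\rho_1$; if the two are equal, replace $\rho_2$ by a smaller number. Write $h_i:=h(\rho_i)$. Put $c':=(c+c_*)/2$ and $\eta:=(1-c'/c_*)/4$. If $t<4/\eta$, then $p(x)=x^t$ works, because $\rho_i\le2e^{-h_i}$. So assume $t\ge4/\eta$.

Apply Lemma \ref{lem:potential} with $\tilde\rho=\rho_2/\rho_1$. Since $\cosh h_2=\cosh h_1\cosh\tilde h\le\cosh(h_1+\tilde h)$, we have $h_2\le h_1+\tilde h$. Let $N:=\lceil c't/(2c_*)\rceil\le t$. For $0\le j\le N$, let $w_j$ be the least point of $[0,1]$ with $\nu([0,w_j])=j/N$, and for $j\ge1$ let $J_j:=(w_{j-1},w_j]$. Define
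\[
\Pi(y):=y^2\prod_{j=1}^N\Big(1-\frac{1-y^2}{w_j}\Big).
\]

\emph{Upper bound on $[-1,1]$.} Let $w=1-y^2$ lie in the interior of $J_i$. The function $\varphi(u):=\log|1-w/u|$ is decreasing on $(0,w)$, and is increasing and negative on $(w,\infty)$. Therefore
\[
\varphi(w_j)\le N\int_{J_j}\varphi\,d\nu\quad(j<i),\qquad
\varphi(w_j)\le N\int_{J_{j+1}}\varphi\,d\nu\quad(i\le j<N),\qquad
\varphi(w_N)\le0.
\]
Summing gives $\sum_j\varphi(w_j)\le2N\Phi(y)-N\int_{J_i}\varphi\,d\nu$. Now $-\varphi(u)\le\log(1+w/|u-w|)$, so Lemma \ref{lem:potential}(iv) applies with $a=w$. The factor $y^2=1-w$ cancels the denominator there, and we obtain
\begin{equation}\label{eq:Piupper}
|\Pi(y)|\le e^2\big(1+9N^2(1-y^2)\big)e^{2N\Phi(y)}.
\end{equation}
By continuity this holds on all of $[-1,1]$.

\emph{Lower bound at $y=\cosh h_1$.} Now $\varphi(u):=\log(1+\sinh^2h_1/u)$ is positive and decreasing. Hence $\varphi(w_j)\ge N\int_{J_{j+1}}\varphi\,d\nu$ for $j<N$, and $\sum_j\varphi(w_j)\ge2N\Phi(\cosh h_1)-N\int_{J_1}\varphi\,d\nu$. Parts (iii) and (iv) of Lemma \ref{lem:potential}, the latter with $w=0$, give
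\begin{equation}\label{eq:Pilower}
\Pi(\cosh h_1)\ge\frac{e^{-2}e^{2Nc_*h_1}\cosh^2h_1}{1+9N^2\sinh^2h_1}
\ge\frac{e^{-2}e^{c'th_1}}{1+9t^2h_1^2}\ge\frac{e^{cth_1}}{C}.
\end{equation}

\emph{Conclusion.} Let $\tilde p:=\Pi E_j^3$ with $j:=\lceil\eta t\rceil$, and let $p(x):=\tilde p(x/\rho_1)/\tilde p(1/\rho_1)$. The degree is
\[
2N+2+3(j-1)\le(1-4\eta)t+4+3\eta t\le t.
\]
By \eqref{eq:E}, \eqref{eq:Piupper} and \eqref{eq:Pilower},
\[
|p(x)|\le\frac{Ce^{-cth_1}\,e^{2N\Phi(x/\rho_1)}}{1+\eta t\sqrt{1-(x/\rho_1)^2}}\qquad\text{for }|x|\le\rho_1.
\]
Since $\Phi\le0$ on $[-1,1]$, the bound for $i=1$ follows from \eqref{eq:decay}. For $|x|\le\rho_2$ we have $e^{2N\Phi(x/\rho_1)}=e^{-2NB}\le e^{-ct\tilde h}$ and $1-(x/\rho_1)^2\ge1-(x/\rho_2)^2$. The bound for $i=2$ follows from \eqref{eq:decay} and $h_2\le h_1+\tilde h$.
\end{proof}

\subsection*{Convergence}

\begin{proof}[Proof of Proposition \ref{prop:agree}]
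Let $\ell_{v,z}(p):=\ell_v(p)-zp(1)$. If $\deg p\le t$ and $p(1)=1$, then
\begin{equation}\label{eq:difference}
|z-z'|\le|\ell_{v,z}(p)|+|\ell_{v,z'}(p)|.
\end{equation}
A polynomial $g$ of degree at most $j$ can be written as $g=\sum_{s=-j}^ja_sT_{|s|}(\cdot/\rho)$ with $a_s=a_{-s}$, and then $\sum_sa_s^2=\|g\|_\rho^2$. The Cauchy--Schwarz inequality therefore gives
\begin{align}
|\ell_{v,z}(qg)|&\le\sqrt{2m+1}\,\|g\|_1\,S_{v,q}(z)&&(q\in\cQ_k,\ \deg g\le m),\label{eq:CS1}\\
|\ell_{v,z}(p)|&\le\sqrt{2t+1}\,\|p\|_\rho\,e^{cth(\rho)}S_{v,\rho}(z)&&(0<\rho<1,\ \deg p\le t).\label{eq:CS2}
\end{align}
Here $\|g\|_1$ is the norm $\|g\|_\rho$ with $\rho=1$. For each pair of hypotheses we choose a suitable $p$ in \eqref{eq:difference}.

\emph{Two filters $q,q'$.} Let $j:=t-2k\ge k$ and $F:=(2j+1)^{-1}\sum_{s=-j}^jT_{|s|}$. Then $F(1)=1$ and $\|F\|_1^2=1/(2j+1)$. Take $p=qq'F$. Both $qF$ and $q'F$ have degree at most $m$ and, by stability, norm at most $\|F\|_1$. Since $(2m+1)/(2j+1)\le2$, inequality \eqref{eq:CS1} gives \eqref{eq:agree} with $\Lambda=\sqrt2$.

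\emph{A filter $q$ and a number $\rho$.} As $c<2/3$, we have $j:=\lceil ct\rceil\le\lceil2t/3\rceil=m$. Put $i:=m-j+1\ge\max\{1,(2/3-c)t\}$, and take
\[
p=qg,\qquad g(x):=\frac{T_j(x/\rho)}{T_j(1/\rho)}\,E_i(x).
\]
The first factor of $g$ is bounded by $1$ on $[-1,1]$ and by $2e^{-cth(\rho)}$ on $[-\rho,\rho]$. By \eqref{eq:decay} and \eqref{eq:E}, $\|g\|_1\le2/\sqrt{1+i}$ and $\|p\|_\rho\le4e^{-cth(\rho)}/\sqrt{1+i}$. Apply \eqref{eq:CS1} and \eqref{eq:CS2}.

\emph{Two numbers $\rho_1,\rho_2$.} Take $p$ from Lemma \ref{lem:pair} and apply \eqref{eq:CS2} twice.

This proves \eqref{eq:agree}. Now let $(H_j,z_j)$ be a minimizing sequence, and let $H\in\cH$. Then $|z_j-\bar b|\le\Lambda(S_{v,H_j}(z_j)+S_{v,H}(\bar b))$, so $(z_j)$ is bounded. Since $\lim_jS_{v,H_j}(z_j)\le S_{v,H}(\bar b)$, every limit point is within $2\Lambda S_{v,H}(\bar b)$ of $\bar b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
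Let $f:=b-\bar b\1$. Since $W\1=\1$, we have $\ell_v(p)-\bar b\,p(1)=(p(W)f)_v$. By Proposition \ref{prop:agree}, for every $H\in\cH$,
\[
\|x^t-\bar b\1\|^2\le4\Lambda^2\sum_vS_{v,H}(\bar b)^2.
\]
For $H=q\in\cQ_k$, the matrices $T_s(W)$ are contractions, and so
\[
\sum_vS_{v,q}(\bar b)^2=\frac1{2m+1}\sum_{s=-m}^m\|T_{|s|}(W)q(W)f\|^2\le\|q(W)f\|^2=\|q(W)b-\bar b\1\|^2.
\]
This proves \eqref{eq:oracle} for both rules. The Chebyshev filter with $\rho=\rho_W$ gives the rest of (a).

For $H=\rho_W$, the matrices $T_s(W/\rho_W)$ are contractions on the orthogonal complement of $\1$, which contains $f$. Hence $\sum_vS_{v,\rho_W}(\bar b)^2\le\rho_K^{2ct}\|f\|^2$. This proves (b).

For (c), let $\lambda=\cos\theta$ be an eigenvalue with $0<\theta<\pi$, and let $j:=\lceil\pi/(2\theta)\rceil$. Then $\pi/2\le j\theta\le3\pi/2$, so $T_j(\lambda)\le0$. It follows that $(T_j-T_j(\lambda))/(1-T_j(\lambda))$ belongs to $\cQ_j$, and it vanishes at $\lambda$. The product $q$ of these polynomials over all $\lambda\ne1$ is stable and satisfies $q(W)f=0$. Apply \eqref{eq:oracle}.
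\end{proof}

\subsection*{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We construct two instances, with averages $0$ and $1$, that look the same from a set of nodes.

\emph{Step 1: no polynomial is small at both levels.} Choose $h_2>0$ so small that $c_*\sinh h_2<ch_2$. For $0<h_1<h_2$, put $\rho_i:=1/\cosh h_i$ and apply Lemma \ref{lem:potential} with $\tilde\rho=\rho_2/\rho_1$. Then $\tilde h\le h_2$, so $B\le c_*\sinh h_2$. As $h_1\to0$, we have $\beta\to\tanh^2h_2>0$, and part (iii) gives $\Phi(\cosh h_1)/h_1\to c_*$. We can therefore fix $h_1$ and $h_2$, with $\tanh h_1$ and $\tanh h_2$ rational, such that
\[
\sigma:=\min\big\{ch_1-\Phi(\cosh h_1),\ ch_2-\Phi(\cosh h_1)-B\big\}>0.
\]
Suppose that $\deg p\le t$ and $|p|\le Me^{-cth_i}$ on $[-\rho_i,\rho_i]$ for $i=1,2$. The function $\log|p(\rho_1y)|-t\Phi(y)$ is subharmonic off $\Sigma$ and bounded above near infinity. On $\Sigma$ it is at most $\log M+t\max\{-ch_1,B-ch_2\}$. The maximum principle, applied at $y=\cosh h_1$, gives
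\begin{equation}\label{eq:small}
|p(1)|\le Me^{-\sigma t}.
\end{equation}

\emph{Step 2: the graphs.} Choose $d$ and integers $P_i>Q_i\ge5$ with $P_i+Q_i=d$ and $(P_i-Q_i)/d=\tanh h_i$. Then $\rho_i=2\sqrt{P_iQ_i}/d$. Fix $t$, and drop the index $i$ in this step and the next.

The graph has layers $L_0,\dots,L_N$, with $|L_1|=d|L_0|/Q$ and $|L_{j+1}|=P|L_j|/Q$ for $j\ge1$. Take $N>t$ so large that $|L_N|\ge\sum_{j\le t}|L_j|$, and let $|L_0|$ be a large multiple of $2Q^N$. We choose the two multiples so that both graphs have the same number of nodes. Join consecutive layers by simple biregular bipartite graphs, as follows. Nodes of $L_0$ have $d$ neighbors in $L_1$. Nodes of $L_j$, $j\ge1$, have $Q$ neighbors in $L_{j-1}$ and, if $j<N$, have $P$ neighbors in $L_{j+1}$.

On $L_N$ place a simple $P$-regular graph whose adjacency eigenvalues, other than the top one, are at most $\sqrt{PQ}$ in magnitude. Such a graph exists by Friedman's theorem \cite{Fri08,Bor20}: for fixed $P\ge3$ and $\epsilon>0$, a uniformly random simple $P$-regular graph on a large even number of nodes has all nontrivial eigenvalues at most $2\sqrt{P-1}+\epsilon$ in magnitude, with probability tending to one. The whole graph is $d$-regular.

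Let $e_j:=\1_{L_j}/\sqrt{|L_j|}$ and $A':=A-Pe_Ne_N^T$. The block of $A'$ between $L_0$ and $L_1$ has norm $\sqrt{dQ}\le\sqrt{2PQ}$. Every other nonzero block has norm at most $\sqrt{PQ}$. If a vector $x$ has norm $a_j$ on $L_j$, then
\[
|x^TA'x|\le\sqrt{PQ}\Big(2\sqrt2\,a_0a_1+2\sum_{j=1}^{N-1}a_ja_{j+1}+a_N^2\Big)\le2\sqrt{PQ}\,\|x\|^2.
\]
The matrix $A$ is a positive rank-one perturbation of $A'$. So all its eigenvalues except the largest, which is $d$, are at most $2\sqrt{PQ}$ in magnitude. Hence $\rho_W\le\rho$ and $\rho_K\le e^{-h}$.

\emph{Step 3: an inner product.} On polynomials of degree at most $t$, define $\langle p,p'\rangle:=(p(W)e_0)^Tp'(W)e_0$. The matrix $W$ preserves the vectors that are constant on layers. In the basis $(e_j)$ it is tridiagonal, with off-diagonal entries $\sqrt{Q/d},\rho/2,\rho/2,\dots$ and with zero diagonal except at $N$. Thus $e_j=\chi_j(W)e_0$ for $j\le t$, where $\chi_0=1$ and
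\[
\chi_j(x)=\frac{2y}{\omega}\,U_{j-1}(y)-\omega\,U_{j-2}(y),\qquad y:=x/\rho,\quad\omega:=\sqrt{d/P}\in[1,\sqrt2],\quad U_{-1}:=0.
\]
The $\chi_j$ form an orthonormal basis, and $|\chi_j|\le4(j+1)$ on $[-\rho,\rho]$. Consequently
\begin{equation}\label{eq:nikolskii}
\max_{[-\rho,\rho]}|p|\le4(t+1)^{3/2}\langle p,p\rangle^{1/2}.
\end{equation}

\emph{Step 4: the data.} Let $\lambda_i:=e^{cth_i}$, and let $[p,p']:=\lambda_1^2\langle p,p'\rangle_1+\lambda_2^2\langle p,p'\rangle_2$, where the subscript indicates the graph. By \eqref{eq:small} and \eqref{eq:nikolskii},
\[
|p(1)|\le\epsilon_t\,[p,p]^{1/2},\qquad\epsilon_t:=4(t+1)^{3/2}e^{-\sigma t}.
\]
So there is a polynomial $g$ of degree at most $t$ with $[g,g]\le\epsilon_t^2$ and $[p,g]=p(1)$ for all $p$ of degree at most $t$.

On graph $i$, the vector $\lambda_i^2g(W)\1_{L_0}$ is supported on $L_0\cup\dots\cup L_t$. Its squared norm is $|L_0|\lambda_i^4\langle g,g\rangle_i\le|L_0|\lambda_i^2\epsilon_t^2$. Add a multiple of $\1_{L_N}$ to obtain a vector $f_i$ with mean zero. By the choice of $N$ and the Cauchy--Schwarz inequality, this at most doubles the squared norm. Since $N>t$, the added term is not seen from $L_0$ by time $t$. Thus
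\[
\|f_i\|^2\le2|L_0|\lambda_i^2\epsilon_t^2,\qquad
(p(W)f_i)_v=\lambda_i^2\langle p,g\rangle_i\quad\text{for }v\in L_0,\ \deg p\le t.
\]
Take $b=f_1$ on the first graph and $b=\1-f_2$ on the second. The averages are $0$ and $1$. Because $\lambda_1^2\langle p,g\rangle_1=p(1)-\lambda_2^2\langle p,g\rangle_2$, the sequence $((W^sb)_v)_{s\le t}$ is the same for all $v\in L_0$ in both instances. Every neighbor $w$ of such a node lies in $L_1$ and has $(W^sb)_w=(W^{s+1}b)_v$. So the neighbors' sequences agree too, and all nodes of $L_0$ in both instances output the same number $z$.

If \eqref{eq:rate} holds, then on the first graph $|L_0|z^2\le C^2\lambda_1^{-2}\|f_1\|^2$, so $|z|\le\sqrt2C\epsilon_t$. On the second graph, in the same way, $|z-1|\le\sqrt2C\epsilon_t$. Since $\epsilon_t\to0$, this is impossible for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume $C\ge1$. Let $Q\le d/4$ be odd, and let $J:=\{-(Q-1)/2,\dots,(Q-1)/2\}\subset\mathbb Z_d$. On $\{0,1\}\times\mathbb Z_d$, join $(a,i)$ to $(a',j)$ if $a\ne a'$ and $i-j\in J$, or if $a=a'$ and $i-j\notin J$. This is a simple $d$-regular graph with $n=2d$. Diagonalizing by characters shows that $W$ has the eigenvalues $1$ and $1-2Q/d$, and that all its other eigenvalues are at most $2Q/d$ in magnitude. So $\rho_W=1-2Q/d$ is an eigenvalue.

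Fix $t$, and let $p_d$ be the polynomial used by the protocol on these graphs. It does not depend on $Q$. Taking $b=\1$ gives $p_d(1)=1$. Taking $b$ to be an eigenvector gives
\[
|p_d(\lambda)|\le Ce^{-\psi(t\sqrt{1-\lambda})}\qquad\text{at all the points }\lambda=1-2Q/d.
\]
These points become dense in $[1/2,1]$ as $d\to\infty$. By interpolation at $t+1$ well-separated points, the coefficients of $p_d$ are bounded. A subsequence converges to a polynomial $p$ of degree at most $t$, with $p(1)=1$, that satisfies the bound on all of $[1/2,1]$.

Define $F(\zeta):=\zeta^t\,p\big(\frac34+\frac18(\zeta+\zeta^{-1})\big)$. This is a polynomial of degree at most $2t$ with $F(1)=1$. For $|\theta|\le\pi$ and $\lambda=(3+\cos\theta)/4$, put $a(\theta):=t\sqrt{1-\lambda}=t|\sin(\theta/2)|/\sqrt2$. Then $|F(e^{i\theta})|\le Ce^{-\psi(a(\theta))}\le C$. By Bernstein's inequality, $|F'|\le2Ct$ on the unit disc. Hence $|F(r)|\ge1/2$ at $r:=1-1/(4Ct)$. Subharmonicity of $\log|F|$ gives
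\[
\frac1\pi\int_0^\pi\frac{1-r^2}{|e^{i\theta}-r|^2}\,\psi(a(\theta))\,d\theta\le\log(2C).
\]
Write $a=a(\theta)$. Where $a\ge1$, we have $|e^{i\theta}-r|\le2\sqrt2\,a/t+1/(4Ct)\le4a/t$. Moreover $1-r^2\ge1/(4Ct)$, and $d\theta\ge(2/t)\,da$ on $[0,\pi]$. For $t\ge2$ it follows that
\[
\frac1{32\pi C}\int_1^{t/\sqrt2}\frac{\psi(a)}{a^2}\,da\le\log(2C).
\]
Let $t\to\infty$ to obtain the first claim. Finally, $\rho_K^{ct}\le e^{-c\sqrt2\,t\sqrt{1-\rho_W}}$, so \eqref{eq:rate} would allow $\psi(a)=c\sqrt2\,a$, for which the integral diverges.
\end{proof}

\end{document}
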